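# A short proof of the entropy formula and its rigidity on RCD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Brena's theorem on Perelman's $\mathcal W$-entropy on RCD spaces: the formula for its derivative, its monotonicity, and its rigidity. For the formula we differentiate only the scalar function $u\log u$ in time, pointwise, and then integrate by parts at a fixed time. For rigidity we use equality at one time to write down an explicit Gaussian solution of the heat equation. Injectivity of the heat semigroup identifies this solution with the heat kernel.

## 1. Introduction

Let $(X,d,m)$ be an $\mathrm{RCD}(K,N)$ space with $1\le N<\infty$, full support, and essential dimension $n\le N$. Let $P_t=e^{t\Delta}$ be its heat semigroup and $\rho_t$ its heat kernel. Fix $x\in X$ and put
$$
r=d(x,\cdot),\qquad u_t=\rho_t(x,\cdot)=(4\pi t)^{-N/2}e^{-f_t}.
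$$
We often omit the subscript $t$. Integrals are over $X$, and against $m$ unless another measure is shown. Perelman's entropy is
$$
\mathcal W(t)=\int\big(2t\Delta f-t|\nabla f|^2+f-N\big)u=\int\big(t|\nabla f|^2+f-N\big)u. \tag{1}
$$
The equality of these two expressions is proved below.

**Theorem.**

**(a) Formula and monotonicity.** *The function $\mathcal W$ is $C^\infty$ on $(0,\infty)$. For every $t>0$,*
$$
\begin{aligned}
\mathcal W'(t)={}&-2t\int u\,d\,\mathbf{Ric}_N(\nabla f,\nabla f)-2t\int\Big|\operatorname{Hess}f-\frac{g}{2t}\Big|^2u\\
&-\frac{2t}{N-n}\int\Big(\operatorname{tr}\operatorname{Hess}f-\Delta f+\frac{N-n}{2t}\Big)^2u .
\end{aligned}\tag{2}
$$
*All three terms are finite, and the last is read as $0$ when $N=n$. If $K=0$, then $\mathcal W$ is non-increasing.*

**(b) Rigidity.** *Suppose that $K=0$ and $\mathcal W'(\tau)=0$ for some $\tau>0$. Then $\mathcal W$ is a constant $c$, and*
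$$
u_t=(4\pi t)^{-N/2}e^{-c-r^2/(4t)}\qquad\text{for all }t>0. \tag{3}
$$
*Moreover, one of the following holds:*

- *(i) $(X,d,m)$ is isomorphic to the cone over an $\mathrm{RCD}(N-2,N-1)$ space, and $x$ corresponds to the tip.*
- *(ii) $(X,d,m)$ is isomorphic to $\mathbb R$ or $[0,\infty)$, with the Euclidean distance and a positive multiple of $|s|^{N-1}ds$, and $x$ corresponds to $0$.*

This contains Brena's main theorem [Br, Theorem 1.7] and his formula for general $K$ [Br, Corollary 4.4].

### Previous results

Following Perelman [P], Ni [Ni] proved the formula and rigidity on Riemannian manifolds. X.-D. Li [Li] treated weighted manifolds of bounded geometry. On $\mathrm{RCD}(0,N)$ spaces, monotonicity was studied by Jiang–Zhang [JZ] in the compact case and by H. Li [HL].

Kuwada–Li [KL] proved monotonicity and rigidity on $\mathrm{RCD}(0,N)$ spaces, for general initial data but without (2). They use space-time Wasserstein control and the Li–Yau inequality.

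Brena [Br] proved (2) and deduced rigidity from it. Independently, Li–Zhang [LZ] obtained entropy formulas under integrability hypotheses, using a two-parameter regularization. More recently, Ren [Re, Proposition 2.2] derived an integrated dissipation inequality for the heat kernel, also by regularization.

### What is new

The contribution is the proof, which occupies Sections 3 and 4.

**The formula.** Brena differentiates the integrand of (1), multiplied by a cut-off. This requires time derivatives of $\nabla f$ and $\Delta f$, a Leibniz rule for measure-valued Laplacians proved through capacity theory, and cut-offs with uniformly bounded Laplacian. The cut-off must then be removed locally uniformly in time.

We use none of these. We differentiate $u\log u$ pointwise, and a cut-off enters only afterwards, when time is fixed. The cut-off is simply a function of $f$. The $C^\infty$ regularity of $\mathcal W$ is a by-product.

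**Rigidity.** The difficulty is to pass from one time to all times. Brena uses analyticity in time and an induction over time derivatives of every order. He then reaches the volume of balls through a Gauss–Green formula and the coarea formula.

We instead compare $u$ with one explicit solution, and read off the volume of balls from $\int u_t=1$. The Wasserstein estimates and the equality case of the Li–Yau inequality used in [KL] are not needed either.

Section 5, which is independent of the Theorem, adds a short proof of the other new estimate in [Br], Hamilton's Laplacian bound, with better constants.

**Borrowed ideas.** In the smooth case, the identity (10) below and its relation to $\mathcal W$ are classical [BE, Ni, Li]. The use of short-time asymptotics comes from [Ni, KL]. Kuwada and Li also arrive at the Gaussian form (3), and we claim no novelty for the passage from (3) to the cone. The identity $\nabla(\tau|\nabla f|^2)=\nabla f$ appears in [Br]. Comparison with a self-similar solution is familiar from the theory of Ricci solitons.

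## 2. Standard facts

We use the following published results. None concerns entropy, and all belong to the background of [Br] as well.

**(F1) Geometry** [St2, Ra]. The space $X$ is proper. By the Bishop–Gromov inequality, $m(B_R(x))\le Ce^{CR}$ for all $R$, and $m(B_R(x))\ge R^N/C$ for $R\le1$. In particular, $e^{-\delta r^2}\in L^1$ for every $\delta>0$. By the local Poincaré inequality, a function in $W^{1,2}_{\rm loc}$ with zero gradient is constant. Compactly supported Lipschitz functions are dense in $W^{1,2}$.

**(F2) Heat kernel** ([St1, JLZ], and [Da] for time derivatives). The kernel is continuous, $\int u_t=1$, and $u_{t+s}=P_su_t$. For each $y$, the function $t\mapsto u_t(y)$ is smooth, and $\partial_t^ju=\Delta^ju$. Given $\varepsilon\in(0,1)$, $T<\infty$ and $j\ge0$, there is $C$ such that, for $0<t\le T$,
$$
u_t\ge\frac{e^{-(1+\varepsilon)r^2/(4t)}}{C\,m(B_{\sqrt t}(x))},\qquad
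\sqrt t\,|\nabla u_t|+t^j|\partial_t^ju_t|\le\frac{C\,e^{-(1-\varepsilon)r^2/(4t)}}{m(B_{\sqrt t}(x))}. \tag{4}
$$
The gradient bound holds almost everywhere, and the other bounds hold everywhere.

**(F3) Calculus** [Sa, Gi]. A *test function* is a bounded Lipschitz function $h\in D(\Delta)$ with $\Delta h\in W^{1,2}$. Test functions form an algebra containing $P_t(L^2\cap L^\infty)$ for $t>0$. This algebra is stable under composition with smooth functions vanishing at $0$, and the usual chain and product rules hold.

For a test function $h$, we have $|\nabla h|^2\in W^{1,2}$ and
$$
\nabla|\nabla h|^2=2\operatorname{Hess}h(\nabla h,\cdot). \tag{5}
$$
Moreover, $\mathbf\Gamma_2(h)=\frac12\mathbf\Delta|\nabla h|^2-(\nabla h\cdot\nabla\Delta h)\,m$ is a finite measure, where $\mathbf\Delta$ is the distributional Laplacian. Against a test function $\psi$, this definition reads
$$
\int\psi\,d\mathbf\Gamma_2(h)=\int\Big[\tfrac12|\nabla h|^2\Delta\psi+\big(\nabla\psi\cdot\nabla h+\psi\Delta h\big)\Delta h\Big]. \tag{6}
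$$

**(F4) The tensor $\mathbf{Ric}_N$** ([Han, Proposition 3.2 and Theorem 3.3], with [BS]). The metric tensor satisfies $|g|^2=\operatorname{tr}g=n$. For a test function $h$, the measure $\mathbf{Ric}_N(\nabla h,\nabla h)$ is defined by
$$
\mathbf\Gamma_2(h)=\mathbf{Ric}_N(\nabla h,\nabla h)+\Big(|\operatorname{Hess}h|^2+\frac{(\operatorname{tr}\operatorname{Hess}h-\Delta h)^2}{N-n}\Big)m. \tag{7}
$$
It satisfies $\mathbf{Ric}_N(\nabla h,\nabla h)\ge K|\nabla h|^2m$. If $N=n$, then $\operatorname{tr}\operatorname{Hess}h=\Delta h$ and the quotient is read as $0$.

**(F5) Volume cone implies metric cone** [DG, Theorem 1.1]. If $K=0$ and $m(B_R(x))/R^N$ is independent of $R>0$, then (i) or (ii) holds. The cross-section in [DG] is $\mathrm{RCD}^*(N-2,N-1)$, which is the same condition by [CM]. This theorem is also the last step in both [KL] and [Br].

**Localization.** The objects in (F3) and (F4) are local. They are therefore defined for every function $h$ that agrees on each ball with some test function. The measures are then locally finite, and (6) holds for compactly supported $\psi$.

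This applies to $h=\Phi(u_t)$ for every $\Phi\in C^\infty(0,\infty)$, because $u_t=P_{t/2}u_{t/2}$ is a test function with a positive lower bound on each ball. In particular it applies to $f_t$, and this gives the meaning of (2). The chain rule yields
$$
\nabla u=-u\nabla f,\qquad \dot u=\Delta u=\big(|\nabla f|^2-\Delta f\big)u, \tag{8}
$$
where a dot denotes $\partial_t$.

## 3. Proof of the formula

**Step 1: differentiate in time.** Let $t$ range over a compact interval in $(0,\infty)$. Call a function $h$ *moderate* if, for every $\varepsilon>0$, we have $|h|\le C_\varepsilon e^{\varepsilon r^2}$ uniformly in $t$. Sums and products of moderate functions are moderate. If $h$ is moderate, then (4) gives $|h|u\le Ce^{-\delta r^2}\in L^1$ for some $\delta>0$.

By (4), the functions $\log u$, $|\nabla u|/u$ and $\partial_t^ju/u$ are moderate. By (8), so are $f$, $|\nabla f|$ and $\Delta f$.

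Every time derivative of $u\log u$ equals $u$ times a polynomial in $\log u$ and the quotients $\partial_t^ju/u$. Hence
$$
H(t)=-\int u\log u
$$
is $C^\infty$ and may be differentiated under the integral sign. Differentiating $\int u=1$ in the same way gives $\int\dot u=\int\ddot u=0$. Since $f+\log u$ is constant in space,
$$
H'=\int f\dot u,\qquad H''=\int f\ddot u-\int\frac{\dot u^2}{u}.
$$

**Step 2: integrate by parts at a fixed time.** Fix $t$. Choose a smooth non-increasing function $\eta$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Set
$$
\chi_k=\eta(f-k).
$$
Then $\chi_k$ increases with $k$, and on any given ball it equals $1$ for large $k$. The functions $\chi_kf$ and $\chi_ku$ are smooth functions of $u$ that vanish for small $u$. They are therefore test functions, and they have compact support by (4). Finally,
$$
|\nabla\chi_k|+|\Delta\chi_k|\le C\big(|\nabla f|+|\nabla f|^2+|\Delta f|\big),
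$$
and the right side is moderate and independent of $k$. Thus dominated convergence applies to every integral against $m$ in this step.

Let $j\in\{0,1\}$. Symmetry of $\Delta$ gives $\int\chi_kf\,\partial_t^{j+1}u=\int\Delta(\chi_kf)\,\partial_t^ju$. Letting $k\to\infty$, we get
$$
\int f\dot u=\int u\,\Delta f,\qquad \int f\ddot u=\int\dot u\,\Delta f.
$$
With (8) and $\int\dot u=0$, this yields
$$
H'=\int u\,\Delta f=\int u|\nabla f|^2,\qquad H''=\int\big(2\Delta f-|\nabla f|^2\big)\dot u. \tag{9}
$$

Now take $h=f$ and $\psi=\chi_ku$ in (6). By (8), $\nabla u\cdot\nabla f+u\Delta f=-\dot u$. Therefore
$$
\lim_{k\to\infty}\int\chi_ku\,d\mathbf\Gamma_2(f)=\int\big(\tfrac12|\nabla f|^2-\Delta f\big)\dot u=-\tfrac12H''.
$$
By (F4), the measure $\mathbf\Gamma_2(f)-K|\nabla f|^2m$ is a sum of three non-negative measures. Also $u|\nabla f|^2\in L^1$. Monotone convergence shows that $u$ is integrable against each term of (7) for $h=f$, and that
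$$
H''=-2\int u\,d\mathbf\Gamma_2(f). \tag{10}
$$

**Step 3: complete the squares.** By (9), the two expressions in (1) agree, and
$$
\mathcal W=tH'+H-\tfrac N2\log(4\pi t)-N.
$$
So $\mathcal W$ is $C^\infty$. By (9) and (10),
$$
\mathcal W'=tH''+2H'-\frac N{2t}
=-2t\left[\int u\,d\mathbf\Gamma_2(f)+\int\Big(\frac N{4t^2}-\frac{\Delta f}t\Big)u\right].
$$
Write $\theta=\operatorname{tr}\operatorname{Hess}f$. Formula (2) follows from (7) and the sum of the two identities
$$
\Big|\operatorname{Hess}f-\frac g{2t}\Big|^2=|\operatorname{Hess}f|^2-\frac\theta t+\frac n{4t^2},
$$
$$
\frac1{N-n}\Big(\theta-\Delta f+\frac{N-n}{2t}\Big)^2=\frac{(\theta-\Delta f)^2}{N-n}+\frac{\theta-\Delta f}t+\frac{N-n}{4t^2}.
$$
The second reads $0=0$ when $N=n$. If $K=0$, each term on the right of (2) is non-positive. This proves (a). $\square$

## 4. Proof of rigidity

**Step 1: equality at time $\tau$.** All three terms of (2) vanish at $\tau$. Since $u_\tau>0$, almost everywhere we have
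$$
\operatorname{Hess}f_\tau=\frac g{2\tau},\qquad \Delta f_\tau=\frac n{2\tau}+\frac{N-n}{2\tau}=\frac N{2\tau}.
$$
When $N=n$, the second equation follows from the first by (F4).

By (5), the function $f_\tau-\tau|\nabla f_\tau|^2$ has zero gradient, so it is a constant $c$. Hence $q=4\tau(f_\tau-c)$ satisfies
$$
q\ge0,\qquad|\nabla q|^2=4q,\qquad\Delta q=2N. \tag{11}
$$
The upper bound in (4) also gives $q\ge r^2/2-C$.

**Step 2: from one time to all times.** For $t>0$ define
$$
v_t=(4\pi t)^{-N/2}e^{-c-q/(4t)}.
$$
Then $v_\tau=u_\tau$. By (11), locally on $X$,
$$
\Delta v_t=\Big(\frac{|\nabla q|^2}{16t^2}-\frac{\Delta q}{4t}\Big)v_t=\Big(\frac q{4t^2}-\frac N{2t}\Big)v_t=\partial_tv_t.
$$
On each compact time interval, $v_t$, $|\nabla v_t|$ and $|\partial_tv_t|$ are bounded by $C(1+q)e^{-q/(4t)}\le C'e^{-\delta r^2}$. So $v_t\in D(\Delta)$ by (F1), and $t\mapsto v_t$ is a $C^1$ curve in $L^2$ solving the heat equation. Consequently $v_{t+s}=P_sv_t$ for all $s,t>0$.

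It follows that $v_t=u_t$ for $t\ge\tau$. For $t<\tau$,
$$
P_{\tau-t}(v_t-u_t)=v_\tau-u_\tau=0.
$$
By the spectral theorem, $P_s=e^{s\Delta}$ is injective on $L^2$, since the exponential has no zeros. Thus $v_t=u_t$ for every $t>0$, and the equality holds everywhere by continuity.

In other words, $f_t=c+q/(4t)$. By (11),
$$
2t\Delta f_t-t|\nabla f_t|^2+f_t-N=c,
$$
so $\mathcal W\equiv c$.

**Step 3: the cone.** The formula for $v_t$ gives $-4t\log u_t\to q$ pointwise as $t\downarrow0$. By (F1), $t\log m(B_{\sqrt t}(x))\to0$. So (4) gives $(1-\varepsilon)r^2\le q\le(1+\varepsilon)r^2$ for every $\varepsilon\in(0,1)$. Hence $q=r^2$, which proves (3).

With $\lambda=1/(4t)$, the identity $\int u_t=1$ now reads
$$
\int e^{-\lambda r^2}\,dm=e^c\Big(\frac\pi\lambda\Big)^{N/2}=\frac{e^c\pi^{N/2}}{\Gamma(N/2)}\int_0^\infty e^{-\lambda s}s^{N/2-1}\,ds\qquad\text{for all }\lambda>0.
$$
A measure on $[0,\infty)$ is determined by its Laplace transform. Applying this to the image of $m$ under $r^2$ gives
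$$
m(B_R(x))=\frac{e^c\pi^{N/2}}{\Gamma(N/2+1)}\,R^N\qquad\text{for all }R>0.
$$
By (F5), either (i) or (ii) holds. This completes the proof of the Theorem. $\square$

## 5. A complement: Hamilton's Laplacian bound

Brena also extends an estimate of Hamilton [Ham] to RCD spaces, using a maximum principle for measure-valued subsolutions [Br, Theorem 1.1(3) and Lemma 3.1]. The semigroup interpolation of Bakry–Ledoux [BL] gives a shorter proof. That method was adapted to RCD spaces in [GM, Ji] to prove the Li–Yau inequality.

Besides (F3), we use three standard facts:

- The Bochner inequality $\mathbf\Gamma_2(h)\ge\big(K|\nabla h|^2+(\Delta h)^2/N\big)m$ holds. It follows from (F4) and Cauchy–Schwarz.
- The operator $P_t$ maps $L^\infty$ boundedly into the Lipschitz functions, locally uniformly in $t>0$. This follows from the gradient bound in [JLZ].
- The operator $\Delta P_t$ is bounded on $L^p$ for $1<p<\infty$ [Ste].

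**Proposition.** *Let $\kappa=\max(-K,0)$. Let $0\le a\in L^p\cap L^\infty$ with $1\le p<\infty$ and $a\not\equiv0$. For every $T>0$, almost everywhere,*
$$
T\,\Delta P_Ta\le P_Ta\,\Big(\frac N2+(4+2\kappa T)\log\frac{\|a\|_\infty}{P_Ta}\Big).
$$

This implies the bound in [Br], where the bracket is replaced by the larger quantity $e^{\kappa T}\big(N+4\log(\|a\|_\infty/P_Ta)\big)$.

*Proof.* Suppose first that $a\in L^2$, which covers $p\le2$. Fix $\varepsilon>0$ and $0\le b\in L^1\cap L^\infty$. For $0\le t\le T$, put
$$
w=\varepsilon+P_{t+\varepsilon}a,\qquad h=\log(w/\varepsilon),\qquad\psi=P_{T-t+\varepsilon}b,\qquad A=\varepsilon+\|a\|_\infty.
$$
Then $h$ and $\psi w$ are test functions. The numbers $M=\int\psi w$ and $L=\int\psi\Delta w$ do not depend on $t$. Consider the non-negative functions
$$
E(t)=\int\psi w\log(A/w),\qquad F(t)=\int\psi\,\frac{|\nabla w|^2}w=\int\psi w|\nabla h|^2.
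$$
The curves $w-\varepsilon$ and $\psi$ are $C^1$ in $W^{1,2}$, uniformly bounded and uniformly Lipschitz. Also $w\ge\varepsilon$, and $\int\psi$ is constant. So $E$ and $F$ can be differentiated by the product rule.

Since $(\partial_t-\Delta)\big(w\log(A/w)\big)=|\nabla w|^2/w$, we have $E'=F$. Since $\dot h=\Delta h+|\nabla h|^2$,
$$
F'=\int\Big[(\psi\Delta w-w\Delta\psi)|\nabla h|^2+2\psi\nabla w\cdot\nabla\big(\Delta h+|\nabla h|^2\big)\Big]=-2\int\psi w\,d\mathbf\Gamma_2(h).
$$
For the last equality, integrate the second term by parts and compare with (6).

Now use the Bochner inequality together with
$$
\frac{(\Delta h)^2}{N}\ge\frac{\Delta h}{t}-\frac N{4t^2},\qquad \int\psi w\,\Delta h=L-F.
$$
We obtain $F'\le2\kappa F-2(L-F)/t+NM/(2t^2)$. Therefore
$$
\big(t^2(F+L)\big)'\le\tfrac N2M+(4t+2\kappa t^2)F\le\tfrac N2M+T(4+2\kappa T)E'.
$$
Integrating over $(0,T)$ and using $F(T)\ge0$ and $E(0)\ge0$, we get
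$$
TL\le\tfrac N2M+(4+2\kappa T)E(T).
$$
Evaluate $L$ and $M$ at $t=T$ and let $\varepsilon\downarrow0$. This gives the claimed inequality integrated against $b$. Since $b\ge0$ is arbitrary, the inequality holds almost everywhere.

If $p>2$, apply this result to $a\mathbf 1_{B_R(x)}$ and let $R\to\infty$. The operators $P_T$ and $\Delta P_T$ are bounded on $L^p$, so both sides converge almost everywhere along a subsequence. $\square$

## References

[BE] D. Bakry, M. Émery, *Diffusions hypercontractives*, Séminaire de Probabilités XIX, Lecture Notes in Math. 1123 (1985).

[BL] D. Bakry, M. Ledoux, *A logarithmic Sobolev form of the Li–Yau parabolic inequality*, Rev. Mat. Iberoam. 22 (2006).

[Br] C. Brena, *Perelman's entropy and heat kernel bounds on RCD spaces*, arXiv:2503.03017.

[BS] E. Bruè, D. Semola, *Constancy of the dimension for RCD(K,N) spaces via regularity of Lagrangian flows*, Comm. Pure Appl. Math. 73 (2020).

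[CM] F. Cavalletti, E. Milman, *The globalization theorem for the curvature-dimension condition*, Invent. Math. 226 (2021).

[Da] E. B. Davies, *Non-Gaussian aspects of heat kernel behaviour*, J. London Math. Soc. 55 (1997).

[DG] G. De Philippis, N. Gigli, *From volume cone to metric cone in the nonsmooth setting*, Geom. Funct. Anal. 26 (2016).

[Gi] N. Gigli, *Nonsmooth differential geometry*, Mem. Amer. Math. Soc. 251 (2018).

[GM] N. Garofalo, A. Mondino, *Li–Yau and Harnack type inequalities in RCD\*(K,N) metric measure spaces*, arXiv:1306.0494.

[Ham] R. S. Hamilton, *A matrix Harnack estimate for the heat equation*, Comm. Anal. Geom. 1 (1993).

[Han] B.-X. Han, *Ricci tensor on RCD\*(K,N) spaces*, J. Geom. Anal. 28 (2018); arXiv:1412.0441.

[HL] H. Li, *Sharp heat kernel bounds and entropy in metric measure spaces*, arXiv:1601.03594.

[Ji] R. Jiang, *The Li–Yau inequality and heat kernels on metric measure spaces*, arXiv:1405.0684.

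[JLZ] R. Jiang, H. Li, H. Zhang, *Heat kernel bounds on metric measure spaces and some applications*, Potential Anal. 44 (2016).

[JZ] R. Jiang, H. Zhang, *Hamilton's gradient estimates and a monotonicity formula for heat flows on metric measure spaces*, arXiv:1512.08306.

[KL] K. Kuwada, X.-D. Li, *Monotonicity and rigidity of the W-entropy on RCD(0,N) spaces*, Manuscripta Math. 164 (2021); arXiv:1811.07228.

[Li] X.-D. Li, *Perelman's entropy formula for the Witten Laplacian on Riemannian manifolds via Bakry–Emery Ricci curvature*, Math. Ann. 353 (2012).

[LZ] X.-D. Li, E. Zhang, *On the W-entropy and Shannon entropy power on RCD(K,N) and RCD(K,n,N) spaces*, arXiv:2504.01864.

[Ni] L. Ni, *The entropy formula for linear heat equation*, and *Addenda*, J. Geom. Anal. 14 (2004).

[P] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.

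[Ra] T. Rajala, *Local Poincaré inequalities from stable curvature conditions on metric spaces*, Calc. Var. Partial Differential Equations 44 (2012).

[Re] T. Ren, *The regular set of Ricci limit spaces*, arXiv:2610.41449.

[Sa] G. Savaré, *Self-improvement of the Bakry–Émery condition and Wasserstein contraction of the heat flow in RCD(K,∞) metric measure spaces*, Discrete Contin. Dyn. Syst. 34 (2014).

[St1] K.-T. Sturm, *Analysis on local Dirichlet spaces II*, Osaka J. Math. 32 (1995); *III*, J. Math. Pures Appl. 75 (1996).

[St2] K.-T. Sturm, *On the geometry of metric measure spaces II*, Acta Math. 196 (2006).

[Ste] E. M. Stein, *Topics in harmonic analysis related to the Littlewood–Paley theory*, Ann. of Math. Studies 63 (1970).
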